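\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\les}{\lesssim}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Damped Euler flows in physical vacuum]{A short proof of long time existence for three-dimensional damped Euler flows in physical vacuum near Barenblatt solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zeng's almost global existence theorem for the three-dimensional isentropic Euler equations with damping and a physical vacuum boundary near a Barenblatt solution. The proof covers every $\gamma>1$, assumes smallness of only a part of the original norm, and gives an infinite life span. We differentiate the equations in the Eulerian space directions only. Once suitable divergence terms are added to the weighted Sobolev norm of the velocity, the linear terms cancel exactly at every order. The resulting a priori estimate needs no curl estimates, no tangential or time derivatives, no elliptic estimates, and no decay rates.
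\end{abstract}

\maketitle

\section{Introduction}

We study a polytropic gas which is slowed by friction and occupies a bounded region $\Omega(t)\subset\mathbb R^3$ surrounded by vacuum. Its density $\rho$ and velocity $u$ satisfy
\begin{equation}\label{euler}
\begin{aligned}
&\pl_t\rho+\dv(\rho u)=0,\quad \pl_t(\rho u)+\dv(\rho u\otimes u)+\na_x\rho^\gamma=-\rho u,\quad \rho>0 &&\text{in }\Omega(t),\\
&\rho=0,\quad \mathcal V=u\cdot\mathcal N &&\text{on }\pl\Omega(t),\\
&(\rho,u)=(\rho_0,u_0) &&\text{at }t=0.
\end{aligned}
\end{equation}
Here $\gamma>1$, $\mathcal N$ is the outer normal, and $\mathcal V$ is the normal velocity of the boundary. The vacuum is called \emph{physical} if $-\infty<\na_{\mathcal N}\rho^{\gamma-1}<0$ on $\pl\Omega(t)$.

Replacing the momentum equation by Darcy's law leads to the porous medium equation $\pl_t\rho=\Delta\rho^\gamma$. Its Barenblatt solution \cite{Ba} is
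\[
\bar\rho=(1+t)^{-3\kappa}\big(\underline A-\underline B(1+t)^{-2\kappa}|x|^2\big)_+^{\iota},\qquad
\kappa=\frac1{3\gamma-1},\quad \iota=\frac1{\gamma-1},\quad \underline B=\frac{\kappa}{2(\iota+1)},
\]
where $\underline A>0$ is fixed by the total mass $M=\int\rho_0\,dx$. Liu \cite{Liu} found particular solutions of \eqref{euler} which approach $\bar\rho$. This raised the question whether all nearby data produce long-lived smooth solutions. The answer is affirmative in one dimension \cite{LZ} and under spherical symmetry \cite{Z17}. Without symmetry, Zeng proved almost global existence in \cite{Z21} and global existence in \cite{Z25}. The latter paper also treats two dimensions and time-dependent damping, and gives convergence rates.

Both \cite{Z21} and \cite{Z25} estimate mixed time, normal and angular derivatives of the Lagrangian displacement. That energy controls the gradient only up to the curl, so separate curl estimates must be integrated in time. This causes the logarithmic loss in \cite{Z21}. The loss is removed in \cite{Z25} by a second, coupled family of energies with improved decay.

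The purpose of this paper is to prove the main theorem of \cite{Z21} by a much shorter argument. Our unknowns are the rescaled velocity $v$ and the force $F$. Since $F$ is an Eulerian gradient, its Eulerian derivatives $\na^nF$ are symmetric tensors. Two integrations by parts then show that the time derivative of a weighted norm of $\na^nF$ equals $B_n(F,v)$, up to cubic terms, where $B_n$ is an explicit nonnegative symmetric form. The same quantity appears with the opposite sign in the time derivative of $B_n(v,v)$. This one cancellation, Lemma \ref{key}, replaces both the higher order energy estimates and the curl estimates. The displacement is recovered at the end by integrating $v$.

We close with the sources of the other ingredients. Local existence in physical vacuum is due to Coutand and Shkoller \cite{CS} and Jang and Masmoudi \cite{JM}, and in Eulerian form to Ifrim and Tataru \cite{IT}. The rule of one extra power of the weight for each derivative comes from \cite{JM}, and was used for global problems in \cite{HJ}. Our Eulerian norms are of the type used in \cite{IT}, where the energies are built from material derivatives, the vorticity and elliptic estimates. Energies made of Eulerian derivatives were used for liquids in \cite{CL}. The case $n=0$ of Lemma \ref{key} is essentially the entropy dissipation computation for the porous medium equation \cite{CT,Ot}. We are not aware of an earlier use of the forms $B_n$ with $n\ge1$. The cross term which produces dissipation for $F$ is a standard device for partially dissipative systems \cite{SK}. That global existence hinges on the time integrability of $v$ was pointed out in \cite{Z25}; we obtain it by the finite length argument of {\L}ojasiewicz. No estimate from \cite{Z21} or \cite{Z25} is used.

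\section{Reformulation of the problem and main results}

\subsection{Lagrangian variables, ansatz, and perturbations}
We keep the formulation of \cite{Z21}. Let
\[
\sigma(y)=\underline A-\underline B|y|^2,\qquad \Omega=\{\sigma>0\}.
\]
Let $x(t,y)$, $y\in\Omega$, be the flow of $u$, started from a map $x_0:\Omega\to\Omega(0)$ with $\rho_0(x_0)\det\pl x_0=\sigma^\iota$. Put $\mathscr J=\det\pl x$. Then $\rho(t,x)=\sigma^\iota\mathscr J^{-1}$, and \eqref{euler} becomes
\begin{equation}\label{lag}
x_{tt}+x_t+(\iota+1)\na_x\big(\sigma\mathscr J^{1-\gamma}\big)=0,\qquad (x,x_t)|_{t=0}=(x_0,u_0(x_0)).
\end{equation}
Conversely, a solution of \eqref{lag} for which $x(t,\cdot)$ is an embedding of $\ol\Omega$ gives a solution of \eqref{euler} with a physical vacuum boundary.

The corrected Barenblatt flow of \cite{Z17,Z21} is $\theta(t)y$, where
\begin{equation}\label{ode}
\theta''+\theta'=\kappa\theta^{2-3\gamma},\qquad \theta(0)=1,\quad \theta'(0)=\kappa .
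\end{equation}
The integrating factor $e^t$ gives first $\theta'>0$, hence $\theta\ge1$, and then $\theta'\le\kappa$. So $a=1+2\theta'/\theta$ and $\beta=\theta^{3\gamma-1}$ satisfy
\begin{equation}\label{ab}
1\le a\le2,\qquad \beta\ge1,\qquad \beta'\le\beta .
\end{equation}
We need nothing else about $\theta$. Set
\[
\eta=x/\theta=y+\omega,\qquad v=\omega_t,\qquad A=(\pl\eta)^{-1},\qquad J=\det\pl\eta,\qquad \na_i=A^k_i\pl_k .
\]
The $\na_i$ are the partial derivatives in the Eulerian variable $z=\eta(t,y)$. Thus they commute with each other, and can be integrated by parts against $dz=J\,dy$. From now on $\dv v=\na_iv_i$, and $\pl_t$ is taken at fixed $y$. The operator $\pl_t-v\cdot\na$ is the time derivative at fixed $z$, so it commutes with $\na$.

Define the enthalpy $h$ and the force $F$ by
\begin{equation}\label{hF}
h=(\iota+1)\sigma J^{1-\gamma},\qquad q=h+\tfrac\kappa2|\eta|^2,\qquad F=\na q=\na h+\kappa\eta .
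\end{equation}
By \eqref{ode}, the equation in \eqref{lag} is equivalent to
\begin{equation}\label{main}
v_t+av+\beta^{-1}F=0 .
\end{equation}
We also have
\begin{equation}\label{transport}
J_t=J\dv v,\qquad \iota h_t=-h\dv v .
\end{equation}
Finally, the Piola identity $\pl_k(JA^k_i)=0$ and $(\iota+1)\pl\sigma=-\kappa y$ give
\begin{equation}\label{piola}
F_i=\kappa\omega_i+\sigma^{-\iota}\pl_k\big(\sigma^{\iota+1}H^k_i\big),\qquad H=J^{1-\gamma}A-\mathrm{Id}.
\end{equation}

\subsection{Notation and main results}
Integrals and Lebesgue norms are taken over $\Omega$, and repeated indices are summed. The symbols $\pl^jf$ and $\na^jf$ denote the tensors of all derivatives of order $j$. Let
\[
\|f\|_{X^n}^2=\sum_{j\le n}\int\sigma^{\iota+j}|\pl^jf|^2dy,\qquad
\|f\|_n^2=\sum_{j\le n}\int h^{\iota+j}|\na^jf|^2dz,
\]
and fix
\[
N=[\iota]+7,\qquad K=N-1 .
\]
A \emph{classical solution} on $[0,T]$ is a solution with $J>0$ and $\eta\in C^1([0,T];C^1(\ol\Omega))\cap C^2([0,T]\times\Omega)$. \emph{Smooth} means $C^\infty$ up to the boundary.

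\begin{thm}\label{mainthm}
There are positive constants $\epsilon_0$ and $C$, depending only on $\gamma$ and $M$, with the following property. If
\[
\epsilon:=\|\omega(0)\|_{X^{N+1}}+\|\omega_t(0)\|_{X^N}\le\epsilon_0,
\]
then \eqref{lag}, and hence \eqref{euler}, has a classical solution on $[0,\infty)$. It is the only classical solution on each interval $[0,T]$, it is smooth if the data are smooth, and
\begin{equation}\label{bound}
\sup_{t\ge0}\big(\|\omega\|_{X^N}+\|\omega_t\|_{X^N}\big)+\int_0^\infty\|\omega_t\|_{X^N}dt\le C\epsilon .
\end{equation}
\end{thm}

With $\bar\pl=y\times\pl$, the norm used in \cite{Z21} is
\begin{align*}
\mathscr E(t)=\sum_{m+n+l\le N}(1+t)^{2m}\Big\{&(1+t)\big\|\sigma^{\frac{\iota+n}2}\pl_t^{m+1}\pl^n\bar\pl^l\omega\big\|_{L^2}^2\\
&+\big\|\sigma^{\frac{\iota+n}2}\pl_t^m\pl^n\bar\pl^l\omega\big\|_{L^2}^2+\big\|\sigma^{\frac{\iota+n+1}2}\pl_t^m\pl^{n+1}\bar\pl^l\omega\big\|_{L^2}^2\Big\}.
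\end{align*}
It is supplemented there by a nonnegative functional $\mathfrak V_{add}$, a weighted norm of the curls of $\omega$ and $\omega_t$. The terms with $m=l=0$ already give $\epsilon^2\le2\mathscr E(0)$. So Theorem \ref{mainthm} contains the main theorem of \cite{Z21}:

\begin{coro}
There are $\bar\epsilon,\bar\delta>0$, depending only on $\gamma$ and $M$, such that for $\mathscr E(0)+\mathfrak V_{add}(0)\le\bar\epsilon$ the life span of the unique solution of \eqref{lag} exceeds
\[
\exp\Big\{\min\Big\{\big(\bar\delta/\mathscr E(0)\big)^{1/2},\ \big(\bar\delta/\mathfrak V_{add}(0)\big)^{1/3}\Big\}\Big\}-1 .
\]
In fact the life span is infinite, and the condition on $\mathfrak V_{add}(0)$ can be dropped.
\end{coro}

\begin{rmk}
A solution with locally bounded $\mathscr E$ is classical, by Lemma \ref{emb} below, so it coincides with ours. For smooth data, $\mathscr E(t)$ is finite for all $t$. For data of finite regularity, the regularity we propagate is that in \eqref{bound}. We do not estimate the angular and higher time derivatives in $\mathscr E(t)$. In \cite{Z21} they are tools of the proof, and the life span statement does not involve bounds for them.
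\end{rmk}

\section{A priori estimate}

We write $f\les g$ for $f\le Cg$, and $f\sim g$ for $f\les g\les f$. The constants depend only on $\gamma$, $M$ and the orders of differentiation involved. Theorem \ref{mainthm} rests on the following estimate, which is proved in Sections \ref{sec-energy} and \ref{sec-apriori}.

\begin{thm}\label{apriori}
There is $\delta>0$ such that every smooth solution of \eqref{main} on $[0,T]$ with
\begin{equation}\label{assume}
\|\omega\|_{X^N}+\|F\|_K+\beta^{1/2}\|v\|_N\le\delta\quad\text{on }[0,T]
\end{equation}
satisfies
\begin{equation}\label{conclude}
\|\omega\|_{X^N}+\|F\|_K+\beta^{1/2}\|v\|_N+\int_0^t\|v\|_N\,ds\les\epsilon\quad\text{on }[0,T].
\end{equation}
\end{thm}

\subsection{Basic inequalities I}
We use Hardy's inequality and a weighted Sobolev embedding (see \cite{KMP,JM}):
\begin{align}
\int\sigma^k|g|^pdy&\le C(k,p)\int\sigma^{k+p}\big(|g|^p+|\pl g|^p\big)dy, && k>-1,\quad 1<p<\infty,\label{hardy}\\
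\|g\|_{H^{1-s}}&\le C(s)\big(\|\sigma^sg\|_{L^2}+\|\sigma^s\pl g\|_{L^2}\big), && 0\le s<1.\label{sob}
\end{align}
In this subsection all functions are smooth, and
\begin{equation}\label{lip}
\|\pl\omega\|_{L^\infty}\le1/4 .
\end{equation}
Then $\eta$ is an embedding, $J\sim1$, $h\sim\sigma$ and $|\na g|\sim|\pl g|$. Hence \eqref{hardy} and \eqref{sob} also hold with $\na$ in place of $\pl$. The choice $\eta=y$ is allowed, so the next two lemmas also hold for $\pl$ and the norms $X^n$.

\begin{lem}\label{emb}
We have $\|f\|_{L^\infty}+\|\na f\|_{L^\infty}\les\|f\|_K$ and $\|\na^jf\|_{L^\infty}\les\|f\|_{K+2j}$. Moreover, $X^K$ is compactly embedded in $C^1(\ol\Omega)$.
\end{lem}

\begin{proof}
Let $s=(\iota-[\iota])/2\in[0,1/2)$, so that $s+K-3=(\iota+K)/2$. Applying \eqref{hardy} $K-3$ times gives $\|\sigma^s\na^jf\|_{L^2}\les\|f\|_K$ for $j\le3$. By \eqref{sob}, $\|\na^jf\|_{L^p}\les\|f\|_K$ for $j\le2$, where $p=6/(1+2s)>3$. Morrey's inequality now gives the first bound and the compactness. The second bound follows from the first, because \eqref{hardy} implies $\|\na f\|_n\les\|f\|_{n+2}$.
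\end{proof}

\begin{lem}\label{moser}
Let $i_1,\dots,i_m\ge1$ and $\sum_l(i_l-1)=n-1$. Then
\[
\Big\|\sigma^{\frac{\iota+n}2}\prod_l|\na^{i_l}f_l|\Big\|_{L^2}\les\sum_l\|f_l\|_{\max\{n,K\}}\prod_{l'\ne l}\|\na f_{l'}\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
We follow Nirenberg's interpolation argument \cite{Ni}. The case $n=1$ is trivial, so let $r=n-1\ge1$. For a function $f$, put
\[
d\mu=\sigma^{\iota+n}dz,\qquad p_k=2r/k,\qquad \alpha_k=\|\na^{k+1}f\|_{L^{p_k}(\mu)}\qquad(0\le k\le r).
\]
For $0<k<r$, an integration by parts and H\"older's inequality give
\begin{align*}
\alpha_k^{p_k}&\les\int|\na^kf|\,|\na^{k+1}f|^{p_k-2}\big(|\na^{k+2}f|+\sigma^{-1}|\na^{k+1}f|\big)d\mu\\
&\le\alpha_{k-1}\alpha_k^{p_k-2}\big(\alpha_{k+1}+\|\sigma^{-1}\na^{k+1}f\|_{L^{p_{k+1}}(\mu)}\big).
\end{align*}
Since $p_{k+1}\le r<\iota+n$, \eqref{hardy} bounds the last norm by $C(\alpha_k+\alpha_{k+1})$. Thus $\bar\alpha_k=\max_{j\le k}\alpha_j$ satisfies $\bar\alpha_k^2\les\bar\alpha_{k-1}\bar\alpha_{k+1}$. It follows that $\bar\alpha_k\les\alpha_0^{1-k/r}\bar\alpha_r^{k/r}$ for $0\le k\le r$. Taking $k=r-1$ in this bound shows that $\bar\alpha_r\les\alpha_0+\alpha_r$. By Lemma \ref{emb},
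\[
\|\na^{k+1}f\|_{L^{2r/k}(\mu)}\les\|\na f\|_{L^\infty}^{1-k/r}\|f\|_{\max\{n,K\}}^{k/r}.
\]
Use this for $f=f_l$ and $k=i_l-1$, and apply the inequalities of H\"older and Young.
\end{proof}

\subsection{Basic inequalities II}
The next lemma compares the two families of norms.

\begin{lem}\label{compare}
There is $\delta_0>0$ such that, if $\omega$ is smooth and $\|\omega\|_{X^N}\le\delta_0$, then \eqref{lip} holds and
\[
\|f\|_K\sim\|f\|_{X^K},\qquad \|f\|_N\sim\|f\|_{X^N},\qquad \|F\|_K\les\|\omega\|_{X^{N+1}} .
\]
\end{lem}

\begin{proof}
Lemma \ref{emb} gives $\|\pl\omega\|_{L^\infty}\les\delta_0$. Let $1\le j\le n$ with $n\in\{K,N\}$. By the chain rule, $\na^jf-\pl^jf$ is the sum of a term $O(|\pl\omega||\pl^jf|)$ and of terms
\[
O\big(|\pl^{i_0}f|\,|\pl^{i_1}\omega|\cdots|\pl^{i_m}\omega|\big),\qquad m\ge1,\quad i_l\ge1,\quad \sum_{l=0}^m(i_l-1)=j-1 .
\]
Lemmas \ref{emb} and \ref{moser} for $\pl$ give $\|\sigma^{(\iota+j)/2}(\na^jf-\pl^jf)\|_{L^2}\les\delta_0\|f\|_{X^n}$. This proves both equivalences when $\delta_0$ is small.

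By \eqref{piola}, $|\pl^nF|\les|\pl^n\omega|+\sigma|\pl^{n+1}H|+\sum_{j\le n}|\pl^jH|$. Applying \eqref{hardy} to the last sum, we get
\[
\|F\|_{X^K}\les\|\omega\|_{X^K}+\sum_{j\le N}\big\|\sigma^{\frac{\iota+j+1}2}\pl^jH\big\|_{L^2}.
\]
Now $H$ is a smooth function of $\pl\omega$ which vanishes at $0$. So $|\pl^jH|$ is bounded by a sum of products $\prod_l|\pl^{i_l}\omega|$ with $\sum_l(i_l-1)=j$. Lemma \ref{moser} bounds the right side by $C\|\omega\|_{X^{N+1}}$.
\end{proof}

\section{Energy estimates}\label{sec-energy}

In this section $\eta$ is a smooth solution of \eqref{main} which satisfies \eqref{lip}. The coefficients $a$ and $\beta>0$ may be any smooth functions of $t$. For vector fields $f,g$ and $n\ge0$, let
\[
Q_n(f,g)=\int h^{\iota+n}\na^nf\cdot\na^ng\,dz,\qquad
\widehat Q_n(f,g)=\int h^{\iota+n}\na^{n-1}\dv f\cdot\na^{n-1}\dv g\,dz,
\]
with $\widehat Q_0=0$. Define the symmetric form
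\[
B_n=\frac{\iota\,Q_{n+1}+(n+1)\widehat Q_{n+1}}{\iota+n+1}+\kappa(n+1)\Big(\iota\,Q_n+\frac n2\,\widehat Q_n\Big).
\]
For $L\ge N$, put
\[
V_L=\sum_{n<L}B_n(v,v),\qquad E_L=\iota\|F\|_{L-1}^2+\beta V_L,\qquad G=\sum_{n\le K}Q_n(v,F).
\]
The coefficients in $B_n$ are nonnegative, and those of $Q_n$ and $Q_{n+1}$ are positive. Hence $V_L\sim\|v\|_L^2$.

\begin{prop}\label{energy}
For every $L\ge N$,
\begin{align}
E_L'+(2a\beta-\beta')V_L&\les\|\na v\|_{L^\infty}E_L+\|\na F\|_{L^\infty}\|F\|_{L-1}\|v\|_L,\label{en1}\\
G'+aG+\beta^{-1}\|F\|_K^2&\les(1+\|F\|_K)\|v\|_N^2 .\label{en2}
\end{align}
\end{prop}

\subsection{The basic identity}
Below, $I$ and $I'$ run over all strings of $n$ and $n-1$ indices, and $\na_I$ is the corresponding derivative. Terms containing $I'$ are absent when $n=0$.

\begin{lem}\label{key}
Let $n\ge0$ and $P=\iota+n+1$. There is a tensor $R_n$ with
\begin{equation}\label{rem}
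|R_n|\les\sum_{i,j\ge1,\ i+j=n+1}|\na^iF||\na^jv|
\end{equation}
such that, for every smooth symmetric tensor field $S$ of order $n+1$,
\begin{equation}\label{id}
\begin{split}
\iota\int h^{P-1}S\cdot\big(\pl_t\na^nF-R_n\big)dz
={}&\frac1P\int h^P\Big(\iota\,\na_jS_{kI}\,\na_k\na_Iv_j+(n+1)\na_kS_{kI}\,\na_I\dv v\Big)dz\\
&+\kappa(n+1)\int h^{P-1}\Big(\iota\,S_{kI}\na_Iv_k+\frac n2S_{kkI'}\na_{I'}\dv v\Big)dz .
\end{split}
\end{equation}
For $S=\na^nF$, the right side equals $B_n(F,v)$.
\end{lem}

\begin{proof}
Since $(\pl_t-v\cdot\na)\eta=0$, \eqref{hF} and \eqref{transport} give
\[
\iota(\pl_t-v\cdot\na)q=-h\dv v-\iota\,v_j\na_jh .
\]
Apply $\na^{n+1}$, expand by the Leibniz rule, and substitute $\na^2h=\na F-\kappa\,\mathrm{Id}$ wherever $h$ carries two or more derivatives. The term $-\iota\,v\cdot\na\na^nF$ occurs on both sides and cancels. The other terms containing a derivative of $F$ are of the form \eqref{rem}, and we call their sum $\iota R_n$. Contracting with the symmetric tensor $S$, we obtain
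\begin{equation}\label{pointwise}
\begin{split}
\iota\,S\cdot\big(\pl_t\na^nF-R_n\big)={}&-S_{kI}\Big(h\,\na_k\na_I\dv v+(n+1)\na_kh\,\na_I\dv v+\iota\,\na_jh\,\na_k\na_Iv_j\Big)\\
&+\kappa\binom{n+1}2S_{kkI'}\na_{I'}\dv v+\iota\kappa(n+1)S_{kI}\na_Iv_k .
\end{split}
\end{equation}
Multiply by $h^{P-1}$ and integrate. The second line of \eqref{pointwise} gives the second line of \eqref{id}. In the first line, write $h^{P-1}\na h=P^{-1}\na h^P$ and integrate by parts. There are no boundary terms, because $h=0$ on $\pl\Omega$. Thus
\begin{align*}
-\int h^{P-1}\na_kh\,S_{kI}\na_I\dv v\,dz&=\frac1P\int h^P\big(\na_kS_{kI}\,\na_I\dv v+S_{kI}\na_k\na_I\dv v\big)dz,\\
-\int h^{P-1}\na_jh\,S_{kI}\na_k\na_Iv_j\,dz&=\frac1P\int h^P\big(\na_jS_{kI}\,\na_k\na_Iv_j+S_{kI}\na_k\na_I\dv v\big)dz .
\end{align*}
The total coefficient of $\int h^PS_{kI}\na_k\na_I\dv v\,dz$, the only term with $n+2$ derivatives of $v$, is
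\[
-1+\frac{n+1}P+\frac\iota P=0 .
\]
This proves \eqref{id}. Finally, $S=\na^nF=\na^{n+1}q$ is symmetric, and it satisfies
\[
\na_jS_{kI}=\na_k\na_IF_j,\quad \na_kS_{kI}=\na_I\dv F,\quad S_{kI}=\na_IF_k,\quad S_{kkI'}=\na_{I'}\dv F .
\]
So the right side of \eqref{id} is $B_n(F,v)$.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}
Apply $\na^j$ to \eqref{main} and use $[\pl_t,\na_i]=-(\na_iv_k)\na_k$. This gives
\begin{equation}\label{dv}
\pl_t\na^jv=-a\na^jv-\beta^{-1}\na^jF+\widetilde R_j,\qquad |\widetilde R_j|\les\sum_{i,l\ge1,\ i+l=j+1}|\na^iv||\na^lv| .
\end{equation}
By Lemma \ref{moser}, for $j\le L$ and $n<L$,
\begin{equation}\label{errors}
\big\|h^{\frac{\iota+j}2}\widetilde R_j\big\|_{L^2}\les\|\na v\|_{L^\infty}\|v\|_L,\qquad
\big\|h^{\frac{\iota+n}2}R_n\big\|_{L^2}\les\|\na v\|_{L^\infty}\|F\|_{L-1}+\|\na F\|_{L^\infty}\|v\|_L .
\end{equation}
By \eqref{transport}, the weights satisfy $|\pl_t(h^{\iota+j}J)|\les|\na v|\,h^{\iota+j}J$.

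Let $n<L$. Each term of $B_n(v,v)$ is the squared norm of $\na^jv$, or of a trace of it, with the weight $h^{\iota+j}$. So \eqref{dv} yields
\[
\frac12\frac d{dt}B_n(v,v)=-aB_n(v,v)-\beta^{-1}B_n(F,v)+O\big(\|\na v\|_{L^\infty}\|v\|_L^2\big).
\]
Lemma \ref{key} with $S=\na^nF$ yields
\[
\frac\iota2\frac d{dt}Q_n(F,F)=B_n(F,v)+O\big(\|\na v\|_{L^\infty}\|F\|_{L-1}^2+\|\na F\|_{L^\infty}\|F\|_{L-1}\|v\|_L\big).
\]
Multiply the first equation by $\beta$ and add the second. The terms $B_n(F,v)$ cancel, and summing over $n<L$ gives \eqref{en1}.

Now let $n\le K$. By \eqref{dv}, \eqref{errors} with $L=N$, and Lemma \ref{emb},
\[
\frac d{dt}Q_n(v,F)=-aQ_n(v,F)-\beta^{-1}Q_n(F,F)+\int h^{\iota+n}\na^nv\cdot\pl_t\na^nF\,dz+O\big(\|F\|_K\|v\|_N^2\big).
\]
The tensor $\pl_t\na^nF$ is symmetric, so in the integral we may replace $\na^nv$ by its symmetrization $S$. Then $|S|\le|\na^nv|$ and $|\na S|\le|\na^{n+1}v|$, so the right side of \eqref{id} is $O(\|v\|_N^2)$. The contribution of $R_n$ is $O(\|F\|_K\|v\|_N^2)$. Summing over $n\le K$ gives \eqref{en2}. \qed

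\section{Proof of Theorem \ref{apriori}}\label{sec-apriori}

Take $\delta\le\min\{\delta_0,1\}$, and write $E=E_N\sim\|F\|_K^2+\beta\|v\|_N^2$. By \eqref{ab}, we have $2a\beta-\beta'\ge\beta$ and
\[
|aG|\le2\|v\|_N\|F\|_K\le\tfrac12\beta^{-1}\|F\|_K^2+2\beta\|v\|_N^2 .
\]
So Proposition \ref{energy} and Lemma \ref{emb} give
\[
E'+\beta V_N\les\|v\|_NE,\qquad G'+\tfrac12\beta^{-1}\|F\|_K^2\les\beta\|v\|_N^2 .
\]
Also $|G|\les E$. Hence, for a small fixed $\lambda>0$, the functional $\widetilde E=E+\lambda G$ satisfies $\widetilde E\sim E$ and
\[
\widetilde E'+c_1D\les\|v\|_NE,\qquad D=\beta^{-1}\|F\|_K^2+\beta\|v\|_N^2,
\]
with a constant $c_1>0$. Since $D\gtrsim\beta^{-1}E$ and $D\ge\beta\|v\|_N^2$, we have $D\gtrsim\|v\|_NE^{1/2}$. By \eqref{assume}, $\|v\|_NE\les\delta\|v\|_NE^{1/2}$. For small $\delta$ we conclude that
\[
\widetilde E'+2c_2\|v\|_N\widetilde E^{1/2}\le0
\]
with a constant $c_2>0$. If $\widetilde E$ vanishes at some time, then $\widetilde E$ and $v$ vanish afterwards. Otherwise we divide by $2\widetilde E^{1/2}$. In both cases,
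\[
\widetilde E(t)^{1/2}+c_2\int_0^t\|v\|_N\,ds\le\widetilde E(0)^{1/2}\les\epsilon,
\]
where the last step is Lemma \ref{compare}. The same lemma gives
\[
\|\omega(t)\|_{X^N}\le\|\omega(0)\|_{X^N}+\int_0^t\|v\|_{X^N}ds\les\epsilon .
\]
This proves \eqref{conclude}. \qed

\section{Proof of Theorem \ref{mainthm}}

It remains to combine Theorem \ref{apriori} with local theory. The published local theory concerns the undamped equations, so we include the passage to our setting.

\subsection{Local existence}
Ifrim and Tataru \cite[Theorems 2 and 4]{IT} prove that the undamped physical vacuum problem is locally well posed in their weighted spaces $\mathbf H^{2k}$, for every $2k>\iota+5$. They also prove that, unless the boundary touches itself, the solution continues as long as two control norms stay bounded. These norms do not depend on $k$, and are dominated by the $C^{1,1/2}$ norm of the enthalpy and the $C^1$ norm of the velocity. Smooth data therefore give a solution which lies in all these spaces on a common time interval. We use only this qualitative fact, which reads as follows in Lagrangian variables.

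\begin{thm}[\cite{IT}]\label{IT}
Let $x_0,x_1\in C^\infty(\ol\Omega;\mathbb R^3)$, where $x_0$ is an embedding with positive Jacobian. Then, for some $s_0>0$, the equation
\[
x_{ss}+(\iota+1)\na_x\big(\sigma\mathscr J^{1-\gamma}\big)=0
\]
has a solution in $C^\infty([0,s_0]\times\ol\Omega)$ with $(x,x_s)|_{s=0}=(x_0,x_1)$.
\end{thm}

\begin{lem}\label{local}
There is $T_0>0$, depending only on $\gamma$ and $M$, with the following property. Smooth data at a time $t_0\ge0$ with $\|\omega\|_{X^N}\le\delta_0/2$ and $E_N\le1$ give a smooth solution of \eqref{main} on $[t_0,t_0+T_0]$.
\end{lem}

\begin{proof}
For $\tau>0$, let $t_j=t_0+j\tau$ and $\chi(t)=e^{-2(t-t_j)}$ on $[t_j,t_{j+1})$. Multiply the pressure term in \eqref{lag} by $\chi$, and require $x$ and $x_t$ to be continuous at the nodes $t_j$. On $[t_j,t_{j+1})$, the substitution $s=1-e^{-(t-t_j)}$ turns this problem into that of Theorem \ref{IT}. So it is locally solvable from any smooth state in which $x$ is an embedding with positive Jacobian.

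Let $\theta_\tau''+\theta_\tau'=\kappa\chi\theta_\tau^{2-3\gamma}$, with the same data as $\theta$ at $t_0$. As before, $\theta_\tau\ge1$ and $0<\theta_\tau'\le\kappa$. Then $\eta=x/\theta_\tau$ solves \eqref{main} with the coefficients
\[
a_\tau=1+2\theta_\tau'/\theta_\tau\in[1,2],\qquad \beta_\tau=\theta_\tau^{3\gamma-1}/\chi\ge1 .
\]
Between the nodes $\beta_\tau'\le3\beta_\tau$, and at the nodes $\beta_\tau$ jumps down. Hence $E_L$, formed with $\beta_\tau$, does not increase at the nodes. Between them, as long as $\|\omega\|_{X^N}\le\delta_0$, \eqref{en1} and Lemmas \ref{emb} and \ref{compare} give
\[
E_L'\les\big(1+E_N^{1/2}\big)E_L,\qquad \|\omega_t\|_{X^N}\les E_N^{1/2}.
\]
Taking $L=N$, we find $T_0$ such that $E_N\le2$ and $\|\omega\|_{X^N}<\delta_0$ as long as the solution exists in $[t_0,t_0+T_0]$. Every $E_L$ is then bounded there, uniformly in $\tau$. By Lemma \ref{emb}, so are all $\na^jv$ and $\na^jF$.

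By the chain rule, $\pl_t\pl^j\eta-(\na v)\pl^j\eta$ is a polynomial in the $\na^iv$ with $i\le j$ and the $\pl^i\eta$ with $i<j$. Induction on $j$ and Gronwall's inequality bound all $\pl^j\eta$. Hence all $\pl^jv$, $\pl^jF$ and $\pl^jv_t$ are bounded too, uniformly in $\tau$.

In particular, the solution has a smooth limit satisfying \eqref{lip} at the end of any interval of existence in $[t_0,t_0+T_0]$. By Theorem \ref{IT}, it therefore extends to all of $[t_0,t_0+T_0]$. As $\tau\to0$, we have $a_\tau\to a$ and $\beta_\tau\to\beta$ uniformly on this interval. By the Arzel\`a--Ascoli theorem, a subsequence of $(\eta,v)$ converges uniformly with all its space derivatives. The limit solves \eqref{main}, and the equation shows that it is smooth in $t$.
\end{proof}

\subsection{Global existence}
Suppose first that the data are smooth and $\epsilon$ is small. By Lemma \ref{compare}, \eqref{assume} holds strictly at $t=0$. By Theorem \ref{apriori} and continuity, \eqref{assume} and \eqref{conclude} hold as long as the smooth solution exists. So Lemma \ref{local} applies at $t_0=0,T_0,2T_0,\dots$. The pieces join smoothly, since the equation determines all time derivatives from $(\eta,v)$. This gives a global smooth solution, and \eqref{bound} follows from \eqref{conclude} and Lemma \ref{compare}.

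General data can be approximated in $X^{N+1}\times X^N$ by smooth data, using dilation and mollification. The corresponding solutions satisfy \eqref{conclude} uniformly, and by \eqref{main} their $v_t$ are bounded in $X^K$. The space $X^K$ is compactly embedded in $C^1(\ol\Omega)$, and also in $C^2$ of each smaller closed ball. So a subsequence of $(\eta,v)$ converges in these spaces, locally uniformly in $t$. The limit is a classical solution, and it satisfies \eqref{bound} by lower semicontinuity. It also satisfies \eqref{lip}, so each $x(t,\cdot)$ is an embedding.

\subsection{Uniqueness}
Let $\eta$ be this solution and $\tilde\eta$ another classical solution. Suppose that they agree, together with their velocities, at a time $t_0$. It suffices to show that $\xi=\tilde\eta-\eta$ vanishes for a short time afterwards. During that time $\pl\omega$ and $\pl\tilde\omega$ are $O(\epsilon_0)$, by continuity.

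Equation \eqref{main} gives $(\pl_t+a)(v\cdot\pl_k\eta)=\pl_k(|v|^2/2-q/\beta)$. So the Cauchy invariant $\pl_kv\cdot\pl_l\eta-\pl_lv\cdot\pl_k\eta$ is annihilated by $\pl_t+a$, and is the same for both solutions. Subtracting the two invariants, we find that
\[
\Gamma_{kl}=\pl_k\xi\cdot\pl_l\eta-\pl_l\xi\cdot\pl_k\eta\qquad\text{satisfies}\qquad|\Gamma_t|\le C|\pl\xi| .
\]
In this subsection $C$ may depend on the $C^1$ norms of $v$ and $\tilde v$.

Let $W(Y)=\iota(\det Y)^{1-\gamma}$, so that $H^k_i+\delta^k_i=-(\pl W/\pl Y^i_k)(\pl\eta)$. Put $U=\int_0^1W''(\pl\eta+s\pl\xi)\,ds$. This is a symmetric form with $|U_t|\le C$, and \eqref{piola} gives
\begin{equation}\label{diff}
\sigma^\iota\big(\xi_{tt}+a\xi_t+\kappa\beta^{-1}\xi\big)_i=\beta^{-1}\pl_k\big(\sigma^{\iota+1}U^{kl}_{ij}\pl_l\xi_j\big).
\end{equation}
Since $W''(\mathrm{Id})[Y,Y]=|Y|^2+\iota^{-1}(\operatorname{tr}Y)^2-\frac12|Y-Y^T|^2$, for small $\epsilon_0$ we have
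\[
U[\pl\xi,\pl\xi]+\tfrac12|\Gamma|^2\ge\tfrac12|\pl\xi|^2 .
\]
Multiply \eqref{diff} by $\xi_t$ and integrate over balls exhausting $\Omega$. The boundary terms tend to zero, because $\sigma=0$ on $\pl\Omega$. Therefore
\[
Z=\int\Big\{\sigma^\iota\big(|\xi_t|^2+\kappa\beta^{-1}|\xi|^2\big)+\beta^{-1}\sigma^{\iota+1}\big(U[\pl\xi,\pl\xi]+\tfrac12|\Gamma|^2\big)\Big\}dy
\]
satisfies $Z(t)\le C\int_{t_0}^tZ\,ds$. Hence $\xi=0$, and Theorem \ref{mainthm} is proved. \qed

\end{document}
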